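\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cvd}{\stackrel{d}{\longrightarrow}}
\newcommand{\cvp}{\stackrel{p}{\longrightarrow}}

\begin{document}

\title{A Short Proof of Asymptotic Normality\\
for a Significance Test\\ in Nonparametric Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the main theorem of
Lavergne, Maistre and Patilea, which describes their kernel test for
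the significance of covariates under the null hypothesis and under
local alternatives. One inequality, for a product of kernels arranged
along a chain, bounds all the projections of the test statistic. The
same inequality gives the normality of the leading term, so that no
central limit theorem is invoked. Several of the original regularity
conditions turn out to be unnecessary. For some non-integer smoothness
indices, the original condition on the order of the kernel has to be
corrected, as we show by an example.
\end{abstract}

\section{Introduction}

Applied work often asks whether some covariates can be dropped from a
regression, and a nonparametric test answers this question without
committing to a functional form. \citet{FL96} and \citet{LV00} smooth
the residuals of the restricted regression over all covariates and
obtain a normal limit. \citet{DG01}, and more recently \citet{DFG25},
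leave the residuals unsmoothed and obtain a non-pivotal limit.
\citet*{LMP}, hereafter LMP, smooth only over the covariates retained
under the null hypothesis. Their Theorem~1 shows that the limit is
still normal, at a rate that does not depend on the number of
covariates under test. The only proof we know of is theirs. It splits
a $U$-statistic of order four into a leading term and ten remainders.
The leading term is treated by a martingale central limit theorem, two
remainders are bounded in an appendix, and for the other eight the
reader is referred to the arguments of \citet{LV00}.

The proof given here differs in three respects. First, there is a
single remainder. The kernel of the $U$-statistic links four
observations along a chain, and one application of the Cauchy--Schwarz
inequality bounds any conditional expectation of such a kernel
(Lemma~\ref{chain}). Second, the same bound shows that the
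characteristic function of the leading term nearly solves the
differential equation of the normal law. Nothing is therefore borrowed
from the limit theory of martingales or $U$-statistics. Third, the
proof needs less. In these bounds a bounded density and the moments of
the response take the place of all conditions on conditional moments.

The tools have a long history. The variance bound in
Lemma~\ref{variance} goes back to \citet{H48}. It is used by
\citet{LV00} and LMP, and \citet{YM15} develop it into a general method
for kernels that depend on the sample size. Lemma~\ref{chain} uses the
weighted Cauchy--Schwarz step of Schur's test. LMP bound particular
projections in a similar way, and \citet{LLGL26} use graph counting to
bound the variance of other $U$-statistics with multiplicative kernels.
Lemma~\ref{limit} adapts the Fourier argument of LMP. Normality of
degenerate statistics of order two is due to \citet{Hall84} and
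\citet{dJ87}, see also \citet{RLTV16}. We derive it by the method of
\citet{St72} and \citet{Ti80}, and quantities close to those we control
appear in the bounds of \citet{DP17} and \citet{PS22}. Our contribution
is to apply one chain bound to the undivided statistic and to let it
carry every step.

Section~2 recalls the test. Section~3 states the theorem and compares
its assumptions with those of LMP, including the one that must be
corrected. Section~4 concludes, and Section~5 contains the proofs. All
references to LMP are to the arXiv version of March 2014.

\section{Testing Framework and Procedure}

\subsection{Testing Principle}

Let $Z=(Y,W,X)$ take values in $\R\times\R^p\times\R^q$. Write $f$ for
the density of $W$, $r(W)=\E[Y\mid W]$ and $u=Y-r(W)$. The covariates
$X$, which may be discrete, are not significant when
$\E[u\mid W,X]=0$ almost surely. For a function $\kappa$ on $\R^p$ and
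$b>0$, put $\kappa_b(w)=b^{-p}\kappa(w/b)$. Given a sample
$Z_1,\dots,Z_n$, a kernel $K$, a bandwidth $h$ and a fixed function
$\psi$, let
\[
M_{ij}=K_h(W_i-W_j)\,\psi(X_i-X_j).
\]
The test rejects for large values of an estimate of
$\E[u_1f_1M_{12}u_2f_2]$. Here and below, a subscript $i$ on a function
means that it is evaluated at the $i$-th observation.

\subsection{The Test}

With a second kernel $L$ and a second bandwidth $g$, let
\[
A_{ik}=(Y_i-Y_k)\,L_g(W_i-W_k),
\]
whose average over $k\ne i$ estimates $u_if_i$. Let $\sum_a$ be the sum
over the $n^{(m)}=n(n-1)\cdots(n-m+1)$ arrangements of $m$ distinct
indices. The two statistics of LMP are
\[
\tilde I_n=\frac1{n^{(4)}}\sum_a A_{ik}M_{ij}A_{jl},
\qquad
\widehat I_n=\frac1{n(n-1)^3}\sum_{i\ne j}\sum_{k\ne i}\sum_{l\ne j}
A_{ik}M_{ij}A_{jl}.
\]
In both, the three kernels link the indices along the chain $k,i,j,l$.

\section{Theoretical Properties}

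We work under the hypotheses
\[
H_{1n}:\quad \E[Y\mid W,X]=r(W)+\delta_n\,d(W,X),
\]
where $d(W,X)$ is not almost surely zero and $\E[d(W,X)\mid W]=0$.
Taking $\delta_n\equiv0$ gives the null hypothesis, and a nonzero
constant $\delta_n$ gives a fixed alternative.

\subsection{Assumptions}

\begin{defn}
$\mathcal D_s^p$ is the set of $\lfloor s\rfloor$ times differentiable
functions on $\R^p$ whose partial derivatives $D$ of order
$\lfloor s\rfloor$ satisfy
$|D(w)-D(w')|\le c\|w-w'\|^{s-\lfloor s\rfloor}$ for some constant $c$.
\end{defn}

\begin{assumption}\label{A1}
(i) For each $n$, the $Z_i$ are independent copies of $Z$. The law of
$(W,X)$ and the functions $r$ and $d$ do not depend on $n$. Given
$X=x$, the vector $W$ has a density $\pi(\cdot\mid x)$.
(ii) $\sup_n\E Y^8<\infty$.
(iii) If $\delta_n\to0$, then $\E[u^2\mid W,X]\to\sigma^2(W,X)$ in
$L^2$.
\end{assumption}

LMP leave the dependence of the law of $Y$ on $n$ implicit. Part (iii)
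covers both ways of reading their setup: either $\E[u^2\mid W,X]$ is the
same for all $n$, or the conditional law of $Y-\E[Y\mid W,X]$ is. By
part (ii), $\delta_n$ is bounded and $\E d^8(W,X)<\infty$, unless all
$\delta_n$ vanish. In that case $d$ plays no role, and we take it to be
bounded.

\begin{assumption}\label{A2}
(i) $f$ is bounded, and $f$ and $rf$ belong to $\mathcal D_s^p$ for
some $s\ge2$.
(ii) $K$ and $L$ are bounded and even, have compact support and
integrate to one.
(iii) $\int t^\alpha L(t)\,dt=0$ for every multi-index $\alpha$ with
$0<|\alpha|<s$.
(iv) $\psi$ is real and
$\psi(x)=\int\exp(2\pi\ii\langle\theta,x\rangle)\Psi(\theta)\,d\theta$
for all $x$, with $\Psi$ integrable and almost everywhere positive.
\end{assumption}

Parts (i), (ii) and (iv) are contained in Assumption~2 of LMP. Their
kernels are bounded because $K$ has an integrable Fourier transform and
$L$ has bounded variation, and they too identify $\psi$ with its
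Fourier integral. In particular $\psi$ is bounded and even. Part (iii)
is discussed in Section~\ref{order}.

\subsection{Asymptotic Analysis}

For a function $\xi$ of $(w,x)$ and for $\chi=\psi$ or $\chi=\psi^2$,
define
\[
Q_\chi(\xi)=\E\int\xi(w,X_1)\,\xi(w,X_2)\,\pi(w\mid X_1)\,\pi(w\mid X_2)\,
\chi(X_1-X_2)\,dw .
\]
The constants of LMP are
\[
\mu=Q_\psi(df),\qquad
\omega^2=2\,Q_{\psi^2}(\sigma^2f^2)\int K^2(t)\,dt .
\]

\begin{thm}\label{main}
Let $I_n$ be $\tilde I_n$ or $\widehat I_n$, and let Assumptions
\ref{A1} and \ref{A2} hold. Suppose that (i) $g,h\to0$,
(ii) $nh^p\to\infty$, (iii) $nh^{p/2}g^{2s}\to0$, and (iv) $h/g\to0$
for $\tilde I_n$, or $h/g^2\to0$ for $\widehat I_n$. Then
$0<\mu<\infty$ and the following hold.
\begin{description}
\item[(a)] If $\delta_n^2nh^{p/2}\to C\in[0,\infty)$, then
$nh^{p/2}I_n\cvd\mathcal N(C\mu,\omega^2)$.
\item[(b)] If $\delta_n^2nh^{p/2}\to\infty$, then
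$nh^{p/2}I_n\cvp\infty$.
\end{description}
\end{thm}

These are the conclusions of Theorem~1 of LMP. We do not need parts
(ii), (v) and (vi) of their Assumption~2, nor the positivity of the
Fourier transform of $K$. We also dispense with their condition
$n^{7/8}g^p/\ln n\to\infty$, which they had noted could be relaxed.

\subsection{The Order of the Kernel}\label{order}

LMP require the moments of $L$ to vanish for
$0<|\alpha|\le\lfloor s\rfloor-1$. This is Assumption~\ref{A2}(iii)
when $s$ is an integer. It is also equivalent to it when
$\lfloor s\rfloor$ is odd, because $L$ is even. In the remaining case
it asks for one order less, and the theorem as printed is then false in
general.

\begin{example}\label{ex}
Let $p=q=1$ and $Y=W+\varepsilon$, with $W,X,\varepsilon$ independent
and standard normal. Take $K(t)=L(t)=\max(1-|t|,0)$,
$\psi(x)=\exp(-x^2)$, $h=n^{-1/2}$ and $g=n^{-1/6}$. All conditions of
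LMP hold with $s=5/2$ and $\delta_n\equiv0$, yet
$nh^{1/2}I_n\cvp\infty$ for both statistics.
\end{example}

Our proof covers this remaining case as well, once the bias is measured
correctly. Smoothness and the order of $L$ enter only through
\[
\beta_n=\sup|L_g*f-f|+\sup|L_g*(rf)-rf| ,
\]
and the conclusions hold for a kernel $L$ of any order provided that
$nh^{p/2}\beta_n^2\to0$. A function in $\mathcal D_s^p$ differs from
its Taylor polynomial of degree less than $s$ by $O(\|t\|^s)$ at
distance $\|t\|$, uniformly in the base point. Hence
$\beta_n=O(g^s)$ under Assumption~\ref{A2}, and Condition (iii) gives
$nh^{p/2}\beta_n^2\to0$.

\section{Conclusion}

The limit theorem of LMP follows from one inequality for chains of
kernels. The argument also shows where each bandwidth condition comes
from. Condition (iii) controls the bias, $h/g\to0$ lets the middle link
of the chain dominate the two outer ones, and $h/g^2\to0$ removes the
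terms of $\widehat I_n$ with repeated indices. We have not considered
the estimation of $\omega^2$ or the bootstrap, which are the subject of
separate results in LMP.

\section{Proofs}

We write $x\lesssim y$ if $x\le cy$ for all large $n$, with $c$
independent of $n$, and $\|\cdot\|_k$ for the $L^k$ norm of a random
variable. Conditions (i), (ii) and (iv) give $ng^p\to\infty$, and
$h\le g\le1\le nh^p$ for large $n$. For $G=G(Z_1,\dots,Z_m)$, not
necessarily symmetric, and $S\subset\{1,\dots,m\}$, let
\[
G_S=\E[G\mid Z_j,\ j\in S],\qquad
U_n[G]=\frac1{n^{(m)}}\sum_aG(Z_{i_1},\dots,Z_{i_m}).
\]

\begin{lem}\label{chain}
Let $\Gamma=\prod_{j=1}^{m-1}\gamma_j(W_j-W_{j+1})$, where the links
$\gamma_j\ge0$ may depend on $n$ and satisfy $\int\gamma_j\lesssim1$.
\begin{description}
\item[(i)] For functions $v_1,\dots,v_k$ and indices $j_1,\dots,j_k$,
distinct or not,
\[
\E\big[\Gamma\,|v_1(Z_{j_1})\cdots v_k(Z_{j_k})|\big]
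\lesssim\|v_1(Z)\|_k\cdots\|v_k(Z)\|_k .
\]
\item[(ii)] Given $S\neq\emptyset$, select one link between every two
consecutive elements of $S$. Let $B$ be the product of the suprema of
these $|S|-1$ links. If $|G|\lesssim\Gamma V$, then
\[
\|G_S\|_2^2\lesssim B\,\E[\Gamma V^2].
\]
\end{description}
\end{lem}

\begin{proof}
Bound the selected links by their suprema. What is left of $\Gamma$
falls into $|S|$ chains, each with exactly one index in $S$. Integrate
out the other indices one at a time, starting from the ends. Each step
removes one link and costs a factor of at most $(\sup f)\int\gamma_j$.
Hence $\Gamma_S\lesssim B$.

For $S=\{j\}$ we have $B=1$, so
$\E[\Gamma|v(Z_j)|^k]\lesssim\|v(Z)\|_k^k$, and (i) is H\"older's
inequality for the measure $\Gamma\,d\mathbb P$. For (ii), the
conditional Cauchy--Schwarz inequality gives
$G_S^2\lesssim\Gamma_S\,(\Gamma V^2)_S$, and we take expectations.
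\end{proof}

The next two lemmas are routine, and their proofs are in the Appendix.

\begin{lem}\label{variance}
$\Var U_n[G]\lesssim\sum_{S\ne\emptyset}n^{-|S|}\|G_S\|_2^2$.
\end{lem}

\begin{lem}\label{limit}
Let $\kappa$ be integrable, let $\chi=\psi$ or $\psi^2$, and suppose
that $\xi_n(W,X)\to\xi(W,X)$ in $L^2$. Then
\[
\E\big[\xi_n(W_1,X_1)\,\kappa_h(W_1-W_2)\,\chi(X_1-X_2)\,\xi_n(W_2,X_2)\big]
\to Q_\chi(\xi)\int\kappa .
\]
Moreover $Q_\chi(\xi)$ is finite, and it is positive unless
$\xi(W,X)=0$ almost surely.
\end{lem}

\subsection{Proof of Theorem \ref{main}}

Put $\tau_n=nh^{p/2}$ and $e=(Y-\E[Y\mid W,X])f(W)$. Then
$\|e\|_8\lesssim1$ and
\begin{equation}\label{centre}
\E[M_{12}e_2\mid Z_1]=0 .
\end{equation}
Since $uf=e+\delta_ndf$, we have
\begin{equation}\label{eta}
\E[A_{12}\mid Z_1]=Y_1(L_g*f)(W_1)-(L_g*(rf))(W_1)=e_1+\eta_1,
\end{equation}
where
\begin{equation}\label{etabound}
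|\eta-\delta_ndf|\le(1+|Y|)\beta_n,\qquad\text{so that}\qquad
\|\eta\|_4\lesssim|\delta_n|+\beta_n\lesssim1 .
\end{equation}

\paragraph{Case $I_n=\tilde I_n$.}
Let $G=A_{21}M_{23}A_{34}$ and $G^0=e_2M_{23}e_3$, both viewed as
functions of $Z_1,\dots,Z_4$. As $\tilde I_n=U_n[G]$,
\[
\tau_n\tilde I_n=T_n+\tau_nR_n,\qquad
T_n=\tau_nU_n[G^0],\qquad R_n=U_n[G-G^0].
\]
Proposition~\ref{rem} deals with $R_n$ and Proposition~\ref{clt} with
$T_n$. None of the propositions below uses Condition (iii).

\begin{prop}\label{rem}
$\E R_n=\E[\eta_1M_{12}\eta_2]$ and
\[
\tau_n^2\Var R_n\lesssim nh^p\|\eta\|_4^2+(h/g)^p+(ng^p)^{-1}.
\]
\end{prop}

\begin{proof}
The mean follows from (\ref{eta}) and (\ref{centre}). By
Lemma~\ref{variance}, a set $S$ contributes
$n^{2-|S|}h^p\|G_S-G^0_S\|_2^2$ to the bound on $\tau_n^2\Var R_n$. By
(\ref{centre}), $G^0_S=0$ unless $S\supset\{2,3\}$.

Lemma~\ref{chain} applies to $G$ with the links $|L_g|,|K_h|,|L_g|$,
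whose suprema are of order $g^{-p},h^{-p},g^{-p}$, and with
$V=|Y_1-Y_2|\,|Y_3-Y_4|$. Its part (i) gives
$\E[\Gamma V^2]\lesssim\|Y\|_4^4\lesssim1$. We apply its part (ii), to
$G$ or to a shorter chain, in four cases.
\begin{enumerate}
\item $|S|=1$. Since $G$ is unchanged by reversing the chain, we may
take $S=\{1\}$ or $\{2\}$. By (\ref{eta}) and (\ref{centre}),
$G_S=(A_{21}M_{23}\eta_3)_S$. With $V=|Y_1-Y_2|\,|\eta_3|$ and $B=1$ we
get $\|G_S\|_2^2\lesssim\|\eta\|_4^2$. The contribution is
$\lesssim nh^p\|\eta\|_4^2$.

\item $S=\{2,3\}$. Here
$G_S-G^0_S=M_{23}(\eta_2e_3+e_2\eta_3+\eta_2\eta_3)$, with squared norm
$\lesssim h^{-p}\|\eta\|_4^2$. The contribution is
$\lesssim\|\eta\|_4^2\le nh^p\|\eta\|_4^2$.

\item $S$ is any other pair. An outer link lies between its two
elements, so $\|G_S\|_2^2\lesssim g^{-p}$. The contribution is
$\lesssim(h/g)^p$.

\item $|S|\ge3$. At most one selected link is the middle one, so
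$\|G_S\|_2^2\lesssim h^{-p}g^{-p(|S|-2)}$. Also
$\|G^0_S\|_2^2\lesssim h^{-p}$. The contribution is
$\lesssim(ng^p)^{2-|S|}\le(ng^p)^{-1}$.\qedhere
\end{enumerate}
\end{proof}

\begin{prop}\label{clt}
$\E T_n^2\lesssim1$, and $T_n\cvd\mathcal N(0,\omega^2)$ if
$\delta_n\to0$.
\end{prop}

\begin{proof}
Let $J_{jk}=h^{p/2}e_jM_{jk}e_k$ and
$D_j=(n-1)^{-1}\sum_{k\ne j}J_{jk}$, so that $T_n=\sum_jD_j$. Put
\[
P=J_{12}^2=e_1^2\,(K^2)_h(W_1-W_2)\,\psi^2(X_1-X_2)\,e_2^2,\qquad
N=J_{12}J_{23}=h^pe_1M_{12}\,e_2^2\,M_{23}e_3 .
\]
Both are chains whose links have suprema of order $h^{-p}$. As
$\|e\|_8\lesssim1$, Lemma~\ref{chain} gives
\begin{equation}\label{PN}
\|P_{\{1\}}\|_2^2\lesssim1,\qquad \|P\|_2^2\lesssim h^{-p},\qquad
\|N_{\{1,3\}}\|_2^2\lesssim h^p,\qquad \|N\|_2^2\lesssim1 .
\end{equation}
By (\ref{centre}), $N_S=0$ unless $S\supset\{1,3\}$, and the $J_{jk}$,
$j<k$, are orthogonal. In particular
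$\E T_n^2=2n(n-1)^{-1}\E P\lesssim1$.

Now let $\delta_n\to0$. Then
$\E[e^2\mid W,X]=(\E[u^2\mid W,X]-\delta_n^2d^2)f^2\to\sigma^2f^2$ in
$L^2$, so $2\E P\to\omega^2$ by Lemma~\ref{limit}.
Lemma~\ref{variance} and (\ref{PN}) give
$\Var U_n[P]\lesssim n^{-1}+n^{-2}h^{-p}$ and
$n^2\|U_n[N]\|_2^2\lesssim h^p+n^{-1}$. Therefore
\begin{equation}\label{square}
2\sum_jD_j^2=\frac{2n}{n-1}\big(U_n[P]+(n-2)U_n[N]\big)\to\omega^2
\quad\text{in }L^2 .
\end{equation}
Given $Z_1$, the terms of $D_1$ are independent and centered. Hence
$\E D_1^4\lesssim n^{-3}\|P\|_2^2+n^{-2}\|N\|_2^2\lesssim n^{-2}$, and
\begin{equation}\label{cube}
\sum_j\E|D_j|^3\lesssim n^{-1/2}.
\end{equation}

Let $\varphi_n(t)=\E\exp(\ii tT_n)$. The variable $T_n-2D_j$ does not
involve $Z_j$, and $D_j$ has mean zero given the other observations.
Thus $\E[D_j\exp(\ii t(T_n-2D_j))]=0$, and
\[
\varphi_n'(t)=\ii\sum_j
\E\big[D_j\{1-\exp(-2\ii tD_j)\}\exp(\ii tT_n)\big].
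\]
Since $|1-\exp(-\ii x)-\ii x|\le x^2/2$,
\[
|\varphi_n'(t)+\omega^2t\,\varphi_n(t)|
\le|t|\,\E\Big|2\sum_jD_j^2-\omega^2\Big|+2t^2\sum_j\E|D_j|^3 .
\]
By (\ref{square}) and (\ref{cube}), the derivative of
$\exp(\omega^2t^2/2)\varphi_n(t)$ tends to zero uniformly on bounded
sets. As $\varphi_n(0)=1$, we get
$\varphi_n(t)\to\exp(-\omega^2t^2/2)$, and L\'evy's continuity theorem
applies.
\end{proof}

We can now conclude. Put $\lambda_n=\tau_n\delta_n^2$, and recall that
$\tau_n\beta_n^2\to0$. Lemma~\ref{limit} gives
$\E[d_1f_1M_{12}d_2f_2]\to\mu$, and $0<\mu<\infty$ because $f(W)>0$
almost surely. By Proposition~\ref{rem}, (\ref{etabound}) and
Lemma~\ref{chain}(i),
\begin{align*}
\tau_n\E R_n&=\lambda_n\{\mu+o(1)\}
+O(\tau_n|\delta_n|\beta_n+\tau_n\beta_n^2)
=\lambda_n\mu+o(1+\lambda_n),\\
\tau_n^2\Var R_n&\lesssim h^{p/2}(\lambda_n+\tau_n\beta_n^2)+o(1)
=o(1+\lambda_n).
\end{align*}
Chebyshev's inequality yields
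\begin{equation}\label{expansion}
\tau_n\tilde I_n=T_n+\lambda_n\mu+o_p(1+\lambda_n).
\end{equation}
If $\lambda_n\to C$, then $\delta_n\to0$ because $\tau_n\to\infty$, and
Proposition~\ref{clt} gives (a). If $\lambda_n\to\infty$, then (b)
follows from $T_n=O_p(1)$ and $\mu>0$.\footnote{Part (b) extends to
unbounded $\delta_n$ when $\|Y\|_8\lesssim c_n=\max(1,|\delta_n|)$.
Since $r$ enters the bounds only through $\beta_n$ and the moments of
$Y$, the proof applies to $Y/c_n$, with $\min(\lambda_n,\tau_n)$ in
place of $\lambda_n$.}

\paragraph{Case $I_n=\widehat I_n$.}
The condition $h/g^2\to0$ implies $h/g\to0$, so (\ref{expansion})
holds. It also means that $\tau_n(ng^p)^{-1}=(h/g^2)^{p/2}\to0$. The
following bound therefore completes the proof of Theorem~\ref{main}.

\begin{prop}\label{diag}
$\E|\widehat I_n-\tilde I_n|\lesssim(ng^p)^{-1}$.
\end{prop}

\begin{proof}
The terms of $\widehat I_n$ with four distinct indices add up to
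$\{1+O(n^{-1})\}\tilde I_n$, and $\E|\tilde I_n|\le\E|G|\lesssim1$ by
Lemma~\ref{chain}(i). There are $O(n^3)$ terms with exactly three
distinct indices. In such a term, bound $|L_g(W_i-W_k)|$ by its
supremum if $k=j$ or $k=l$, and bound $|L_g(W_j-W_l)|$ by its supremum
if $l=i$. A chain on three distinct indices remains, so
$\E|A_{ik}M_{ij}A_{jl}|\lesssim g^{-p}$ by Lemma~\ref{chain}(i). The
$O(n^2)$ other terms have $k=j$ and $l=i$, and bounding both factors
gives $g^{-2p}$. The total is
$\lesssim n^{-1}+(ng^p)^{-1}+(ng^p)^{-2}$.
\end{proof}

\subsection{Proof of Example \ref{ex}}

The functions $f$ and $rf$ are smooth and decrease rapidly with all
their derivatives, $\sigma^2=1$, and the triangular kernel has order
two and an integrable, almost everywhere positive Fourier transform.
So the assumptions of LMP hold with $s=5/2$. So do their bandwidth
conditions, since $nh^{1/2}g^5=n^{-1/12}$ and $h/g^2=n^{-1/6}$.

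Our assumptions hold with $s=2$, except for Condition (iii), so
Propositions \ref{rem} to \ref{diag} apply with
$\|\eta\|_4\lesssim g^2$. They give
$\tau_nI_n=\tau_n\E R_n+O_p(1)$, because $nhg^4\to0$. By (\ref{eta}),
uniformly in $w$ and $x$,
\[
\E[\eta\mid W=w,X=x]=g\int tL(t)f(w-gt)\,dt=-g^2f'(w)/6+O(g^3).
\]
Lemma~\ref{limit} then shows that $g^{-4}\E R_n\to Q_\psi(f'/6)>0$,
while $\tau_ng^4=n^{1/12}\to\infty$. \qed

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{variance}]
Two terms of $U_n[G]$ with no common index are independent. Suppose
they share exactly $c\ge1$ indices, in the positions $S$ for the first
and $S'$ for the second. They are independent given the shared
observations, so their covariance is at most
$\|G_S\|_2\|G_{S'}\|_2\le\|G_S\|_2^2+\|G_{S'}\|_2^2$. Such pairs form a
fraction $O(n^{-c})$ of all pairs of terms.
\end{proof}

\begin{proof}[Proof of Lemma \ref{limit}]
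By Lemma~\ref{chain}(i), the expectation comes from a bilinear form
that is bounded on $L^2$ uniformly in $h$, so we may take $\xi_n=\xi$.
We have
$\chi(x)=\int\exp(2\pi\ii\langle\theta,x\rangle)\rho(\theta)\,d\theta$,
where $\rho=\Psi$ or $\Psi*\Psi$ is integrable and almost everywhere
positive. Let
\[
F_\theta(w)=\E\big[\xi(w,X)\,\pi(w\mid X)\exp(2\pi\ii\langle\theta,X\rangle)\big].
\]
By the Cauchy--Schwarz inequality,
\[
|F_\theta(w)|^2\le\big(\E[|\xi(w,X)|\,\pi(w\mid X)]\big)^2
\le f(w)\,\E[\xi^2(w,X)\,\pi(w\mid X)],
\]
and the integral of the last function is at most
$(\sup f)\,\E\xi^2(W,X)$. By Fubini's theorem, the expectation in the
lemma and $Q_\chi(\xi)$ are respectively equal to
\[
\int(F_\theta,\kappa_h*F_\theta)\,\rho(\theta)\,d\theta
\qquad\text{and}\qquad
\int(F_\theta,F_\theta)\,\rho(\theta)\,d\theta<\infty ,
\]
where $(\cdot,\cdot)$ is the inner product of $L^2(\R^p)$. On this
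space, convolution with $\kappa_h$ has norm at most $\int|\kappa|$, and
$\kappa_h*F\to(\int\kappa)F$ for each $F$. The limit follows by
dominated convergence.

If $Q_\chi(\xi)=0$, then $F_\theta=0$ for almost every $\theta$. Hence
\[
\E\big[\xi(W,X)\exp\{2\pi\ii(\langle t,W\rangle+\langle\theta,X\rangle)\}\big]
=\int F_\theta(w)\exp(2\pi\ii\langle t,w\rangle)\,dw
\]
vanishes for all $t$ and almost every $\theta$, and so everywhere by
continuity. A finite signed measure is determined by its Fourier
transform, so $\xi(W,X)=0$ almost surely.
\end{proof}

\end{document}
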